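\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\res}[1]{\overline{#1}}
\newcommand{\roi}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CG}{\Comp(\Gamma)}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
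\DeclareMathOperator{\chr}{char}

\title{Non-linear changes of variables on product spaces\\ of a valuation field over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a valued field whose residue field is a local field, Morrow proved Fubini's theorem and the Jacobian formula for affine changes of variables. Over a henselian field we prove both for rational changes of variables in any dimension, for the lift of any integrable function that has been set to zero on a suitable null set. In positive residue characteristic a separability hypothesis is required. We also construct an integral on smooth affine varieties which is compatible with all isomorphisms. Finally we show that the null set cannot be dispensed with: over every higher local field of residue characteristic zero, a polynomial change of three variables produces two repeated integrals which exist and are unequal.
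\end{abstract}

\subsection*{Introduction}

Let $F$ be a valued field with value group $\Gamma$, whose residue field $K$ is a local field. Following Fesenko \cite{F1,F2}, Morrow \cite{M1} defined a $\CG$-valued integral on $F$ by lifting functions $g$ on $K$ to functions $g^0$ on $F$. The main theorem of \cite{M2} concerns affine automorphisms $\phi$ of $F^n$. It says that, for suitable $g$ on $K^n$, all $n!$ repeated integrals of $g^0\circ\phi$ exist and agree, and that
\[\int^{F^n}g^0(\phi(x))\,\abs{J\phi(x)}\,dx=\int_{K^n}g(u)\,du,\tag{$\ast$}\]
where $J\phi$ is the Jacobian determinant. This paper studies ($\ast$) for non-linear $\phi$, a problem raised at the end of \cite{M2}.

The closest earlier work is Morrow's paper \cite{M3} on the maps $(x,y)\mapsto(x,y-h(x))$ over a two-dimensional local field with prime $t$. He proved ($\ast$) for Schwartz--Bruhat $g$ when $h$ has integral coefficients, and when $th$ has integral coefficients and its reduction has non-zero derivative. He gave a counterexample in residue characteristic $p$. For deeper poles he found that the inner integral need not be integrable, and suggested enlarging the class of integrable functions. In residue characteristic zero, Hrushovski and Kazhdan \cite{HK} have Fubini and change of variables theorems for classes of definable sets in algebraically closed valued fields. Our reduction to the residue field is in the same spirit, but we treat measurable functions and the repeated integrals of \cite{M2}. Invariant measures on groups have been constructed by Waller \cite{W} for $\mathrm{GL}_2$, and by Ma and Zhu \cite{MZ} for smooth algebraic groups over non-archimedean higher local fields. The latter measure is defined using cosets of sufficiently deep congruence subgroups, and satisfies a Jacobian rule on sufficiently small balls.

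The paper is organised as follows. Section 1 recalls the definitions. In section 2 we attach to a rational map an explicit proper algebraic subset $Z\subset K^n$, its \emph{caustic}, which is empty for affine maps. Away from $Z$ the map has, locally, a non-linear version of the Iwasawa decomposition used in \cite{M2}.

Section 3 contains the main result, theorem \ref{thm_main}. Suppose that $F$ is henselian and $\chr K=0$, and let $\phi$ be \emph{any birational transformation} of $F^n$. Then the integrand of ($\ast$) is Fubini, and ($\ast$) holds, for every bounded Borel function $g$ with compact support disjoint from the caustic of $\phi^{-1}$. The same is true of \emph{every} Haar integrable $g$ once it has been set to zero on a suitable null set. Neither the field nor the integral is enlarged, $\Gamma$ is arbitrary, and $K$ may be archimedean. The theorem also covers maps of degree greater than one, and it holds in characteristic $p$ under a separability condition.

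In section 4 we show that the change of variables formula on its own needs no exceptional set. Over any $F$, the span of the functions $g^0\circ\phi$, with $g$ continuous and integrable and $\phi$ a polynomial automorphism, carries an integral satisfying ($\ast$). This is a special case of theorem \ref{thm_variety} on smooth affine varieties. For affine groups over henselian fields, that theorem also gives the invariant lift of the Haar integral predicted in \cite{M2}.

It is then natural to ask whether, in characteristic zero, a larger class of integrable functions on $F$ would remove the null set from theorem \ref{thm_main} for Schwartz--Bruhat $g$. Section 5 shows that over a higher local field this is impossible when $n\ge3$. For instance, let $F=\Real((t))$ and
\[f(x,y,z)=g^0\bigl(x,\ y,\ z-t^{-1}xy^2-t^{-3}x^2(x-1)^2y^4\bigr).\]
For a suitable $g\in C_c^\infty(\Real^3)$, both of the following exist in the sense of \cite{M1}:
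\[\int^F\!\!\int^F\!\!\int^Ff\,dz\,dy\,dx=\int g,\qquad \int^F\!\!\int^F\!\!\int^Ff\,dx\,dy\,dz=\int g+2\pi X.\]
We deduce that, for these fields and $n\ge3$, the theorem of \cite{M2} becomes false if the affine group is replaced by any larger group of polynomial automorphisms. We do not address enlargements of the integral for $n=2$.

\subsection*{Notation}

We write $\nu:F^\times\to\Gamma$ for the valuation, $\roi$ for its ring, $\m$ for the maximal ideal, and $\rho$ or an overline for reduction modulo $\m$. As in \cite{M2}, we fix a homomorphism $t:\Gamma\to F^\times$ splitting $\nu$, and a Haar measure on the non-discrete locally compact field $K=\roi/\m$. The absolute value on $K$ is the module of this measure. The field $\CG$ is the fraction field of the group algebra with basis $X^\g$, $\g\in\Gamma$. For $\alpha\in F^\times$ put $\abs{\alpha}=\abs{\res{\alpha t(-\nu(\alpha))}}\,X^{\nu(\alpha)}$, and put $\abs0=0$.

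A higher local field of dimension $d\ge2$ is regarded as a valued field with $\Gamma=\mathbb Z^{d-1}$ and with a local field as residue field. It is henselian, and $\Gamma$ has a least positive element. Residue characteristic always means the characteristic of $K$.

\section{Integration on $F$ and $F^n$}

For a function $g:K^n\to\Comp$, define $g^0$ on $F^n$ by $g^0(x)=g(\res x)$ if $x\in\roi^n$ and $g^0(x)=0$ otherwise. When $n=1$, the \emph{lift of $g$ at $a,\g$} is $g^{a,\g}(x)=g^0((x-a)t(-\g))$. Let $\calL(F)$ be the $\CG$-span of the lifts of everywhere defined Haar integrable functions. Its elements are called \emph{integrable}.

\begin{theorem}[Morrow \cite{M1}]
There is a unique $\CG$-linear functional $\int^F$ on $\calL(F)$ such that $\int^Fg^{a,\g}(x)\,dx=X^\g\int g(u)\,du$. For $f\in\calL(F)$, $\alpha\in F^\times$ and $a\in F$, the function $f(\alpha x+a)$ is integrable, with integral $\abs\alpha^{-1}\int^Ff(x)\,dx$.
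\end{theorem}

The characteristic function of a coset of $\m$ is a lift of the characteristic function of a point, so its integral is zero.

\begin{definition}[\cite{M2}]
Let $f$ be a $\CG$-valued function on $F^n$, and choose an ordering of the variables. The corresponding repeated integral \emph{exists} if each successive integrand lies in $\calL(F)$ for all values of the remaining variables. The function is \emph{Fubini} if all its repeated integrals exist and agree. Their common value is written $\int^{F^n}f(x)\,dx$.
\end{definition}

\section{A non-linear Iwasawa decomposition}

Let $w$ be the Gauss valuation on $F(y)=F(y_1,\dots,y_n)$: the valuation of a polynomial is the least valuation of its coefficients. Its residue field is $K(y)$. Partial derivatives preserve its valuation ring and commute with reduction.

Fix $\psi=(\psi_1,\dots,\psi_n)\in F(y)^n$ with $J\psi\neq0$. Let $\Delta\in F[y]$ be a least common denominator of the $\psi_i$, scaled so that $w(\Delta)=0$. For $I\subseteq\{1,\dots,n\}$ write
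\[\bigwedge_{i\in I}d\psi_i=t(\g_I)\,\omega_I,\]
where $\g_I$ is the least valuation of a coefficient of the left side; in particular $\g_\emptyset=0$ and $\omega_\emptyset=1$. Then $\omega_I$ has coefficients in $\roi[y][1/\Delta]$, and its reduction $\res\omega_I$ is non-zero.

\begin{definition}
The \emph{caustic} $Z\subset K^n$ of $\psi$ is the set of points at which $\res\Delta$ or one of the forms $\res\omega_I$ vanishes. It lies in a hypersurface, and so is a null set.

The map $\psi$ is \emph{residually separable} if, for each $I$, the field $F(\psi_i:i\in I)$ contains elements $r_1,\dots,r_{\abs I}$ with $w(r_j)\ge0$ and $d\res r_1\wedge\dots\wedge d\res r_{\abs I}\neq0$ on $K^n$.
\end{definition}

Both notions are unchanged by permuting the $\psi_i$.

\begin{remark}
If $\chr K=0$ then $\psi$ is always residually separable. Indeed, $F(y)$ has transcendence degree $n-\abs I$ over $F(\psi_i:i\in I)$, so the extension of residue fields has transcendence degree at most $n-\abs I$. The smaller residue field therefore contains $\abs I$ elements algebraically independent over $K$. In characteristic zero their differentials are independent.
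\end{remark}

\begin{example}
Let $\psi=(y_1,\,y_2+t(-\g)q(y_1))$, with $\g>0$, $q\in\roi[y_1]$ and $\res q'\ne0$. Then $Z$ is given by $\res q'(y_1)=0$. This is the ``singular part'' which is separated off in \cite{M3}.
\end{example}

We need a form of Gauss's lemma for smooth $\roi$-algebras. It rests on two standard facts.
\begin{enumerate}
\item If $A\to S$ is a flat local homomorphism, essentially of finite presentation, and $s\in S$ is a non-zero-divisor in $S/\m_AS$, then $s$ is a non-zero-divisor in $S$ and $S/sS$ is flat over $A$ \cite[Tag 046Z]{St}.
\item The localisation of an \'etale algebra over a valuation ring, at a prime over the maximal ideal, is a valuation ring with the same value group \cite[Tag 0ASJ]{St}.
\end{enumerate}

\begin{lemma}\label{lem_content}
Let $S$ be the local ring of a smooth $\roi$-scheme at a point of its special fibre, or the henselisation of such a ring. Then $S$ and $\res S=S/\m S$ are domains, and each non-zero $f\in S\otimes_\roi F$ is uniquely of the form $t(\g)f_0$ with $f_0\in S$ and $\res f_0\neq0$.
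\end{lemma}
\begin{proof}
In the first case $\res S$ is a regular local ring, so $\mathfrak p=\m S$ is prime. By (i), $S$ embeds in $S_{\mathfrak p}$. A smooth scheme is locally \'etale over affine space, so (ii), applied to the Gauss valuation ring, shows that $S_{\mathfrak p}$ is a valuation ring with value group $\Gamma$. After scaling we may assume that $f\in S$. Then $sf=t(\g)s'$ for some $s,s'\in S\setminus\mathfrak p$ and $\g\ge0$. By (i), $S/sS$ has no $\roi$-torsion. Hence $s'=sf_0$ for some $f_0\in S\setminus\mathfrak p$, and $f=t(\g)f_0$. Uniqueness is clear.

The henselisation is a filtered colimit of such rings along faithfully flat maps. These maps are injective and remain so modulo $\m$, so the second case follows.
\end{proof}

Thus $w(f)=\g$ defines a valuation on $\Frac S$ with residue field $\Frac\res S$.

\emph{For the rest of this section, $F$ is henselian and $\psi$ is residually separable.} When $I=\{1,\dots,k\}$ we write $\g_k,\omega_k$ for $\g_I,\omega_I$, and we put $\delta_k=\g_k-\g_{k-1}$.

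Let $R_k$ be the henselisation of $\roi[T_1,\dots,T_k]$ at the origin of the special fibre. Given $a\in K^n\setminus Z$, let $R$ be the henselisation of $\roi[y]$ at $a$, so that $\psi_i\in R\otimes F$. By \emph{coordinates} on $R$ we mean $n$ elements of the maximal ideal whose Jacobian determinant is a unit. Coordinates define an \'etale map near $a$, and hence an isomorphism $R_n\cong R$.

\begin{lemma}\label{lem_germ}
There are coordinates $u_1,\dots,u_n$ on $R$ and elements $c_k\in R_{k-1}\otimes F$ such that, for $1\le k\le n$,
\begin{equation}\label{eq_triangular}
\psi_k=c_k(u_1,\dots,u_{k-1})+t(\delta_k)u_k,\qquad du_1\wedge\dots\wedge du_k=\omega_k.
\end{equation}
\end{lemma}
\begin{proof}
Suppose inductively that $u_1,\dots,u_{k-1},v_k,\dots,v_n$ are coordinates and that \eqref{eq_triangular} holds for indices less than $k$. Let $R'\subseteq R$ be the copy of $R_{k-1}$ given by $u_1,\dots,u_{k-1}$. Let $\sigma:R\to R'$ be the retraction which sends each $v_j$ to $0$, and put $c_k=\sigma(\psi_k)$. Since $d\psi_1\wedge\dots\wedge d\psi_k\ne0$, we have $\psi_k\neq c_k$. Lemma \ref{lem_content} gives
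\[\psi_k=c_k+t(\delta)u,\qquad u\in R,\quad \res u\neq0,\quad\sigma(u)=0.\]

The element $\res u$ is transcendental over $\Frac\res{R'}$. Otherwise, as $\res R$ is a domain, it would satisfy a polynomial over $\res{R'}$ with non-zero constant term, and applying $\res\sigma$ would give a contradiction. Any non-zero polynomial in $u$ over $R'\otimes F$ can be scaled so that its coefficients lie in $R'$ but not all in $\m R'$, and it then has non-zero reduction. So the residue field of $(\Frac R')(u)$ is $(\Frac\res{R'})(\res u)$.

Now $F(\psi_1,\dots,\psi_k)\subseteq(\Frac R')(u)$. The $k$ independent differentials $d\res r_j$ given by residual separability therefore lie in the span of $d\res u_1,\dots,d\res u_{k-1},d\res u$. Hence the form $du_1\wedge\dots\wedge du_{k-1}\wedge du$ has non-zero reduction. From
\[t(\g_k)\,\omega_k=d\psi_1\wedge\dots\wedge d\psi_k=t(\g_{k-1}+\delta)\,du_1\wedge\dots\wedge du_{k-1}\wedge du\]
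we conclude that $\delta=\delta_k$ and that this form equals $\omega_k$. As $a\notin Z$, its reduction does not vanish at $a$. So $u_1,\dots,u_{k-1}$ and $u_k:=u$ can be completed to coordinates.
\end{proof}

We next pass from germs to functions on subsets of $F^n$.

\begin{proposition}\label{prop_chart}
\mbox{}
\begin{enumerate}
\item Each $a\in K^n\setminus Z$ has an open neighbourhood $W\subseteq K^n\setminus Z$ with the following data: an analytic isomorphism $\res u$ from $W$ to an open set $W_1\subseteq K^n$, a bijection $u:\rho^{-1}(W)\to\rho^{-1}(W_1)$ lying over $\res u$, and functions $c_k:F^{k-1}\to F$. For each $k$ they satisfy $d\res u_1\wedge\dots\wedge d\res u_k=\res\omega_k$ on $W$, and
\[\psi_k(y)=c_k(u_1(y),\dots,u_{k-1}(y))+t(\delta_k)u_k(y)\qquad(y\in\rho^{-1}(W)).\]
\item For fixed $x_1,\dots,x_{k-1}\in F$, the set
\[\{\psi_k(y):y\in\rho^{-1}(K^n\setminus Z),\ \psi_i(y)=x_i\text{ for }i<k\}\]
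meets only finitely many cosets of $t(\delta_k)\roi$.
\end{enumerate}
\end{proposition}
\begin{proof}
The data of lemma \ref{lem_germ} are defined on \'etale neighbourhoods. So for $0\le k<n$ there is an affine \'etale $U_k\to\Aff^k_\roi$, with $U_0=\Spec\roi$, such that $c_{k+1}$ is a function on the generic fibre of $U_k$. There is then an affine \'etale $U\to\Aff_\roi^n$, with a $K$-point $a'$ over $a$, such that $\Delta$ is invertible on $U$, the map $u:U\to\Aff^n_\roi$ is defined and \'etale, each $(u_1,\dots,u_k)$ factors through a map $p_k:U\to U_k$, and \eqref{eq_triangular} holds with $c_k\circ p_{k-1}$ in place of $c_k$.

(i) If $Y\to\Aff^k_\roi$ is \'etale, then $Y(K)\to K^k$ is a local analytic isomorphism, and $Y(\roi)=Y(K)\times_{K^k}\roi^k$ by Hensel's lemma. Choose an open neighbourhood $W'\subseteq U(K)$ of $a'$ so small that $\res y$ and $\res u$ are injective on it, and each $p_k(W')$ maps injectively to $K^k$. Put $W=\res y(W')$ and $W_1=\res u(W')$. Then $y$ and $u$ map the set $\{P\in U(\roi):\res P\in W'\}$ bijectively to $\rho^{-1}(W)$ and $\rho^{-1}(W_1)$ respectively. For $P$ in this set, the values $u_1(P),\dots,u_k(P)$ determine $p_k(\res P)$, hence $p_k(P)$, and hence $c_{k+1}(p_k(P))$. This defines $c_{k+1}$ on a subset of $F^k$, and we extend it by zero.

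(ii) The images of the schemes $U$ are Zariski open, so finitely many of them cover $K^n\setminus Z$. It is thus enough to consider those $y$ for which $\res y$ lies in the image of one $U$. Let $\widetilde\roi$ be the valuation ring of an algebraic closure $\widetilde F$. It is strictly henselian, so each such $y$ lifts to a point $P\in U(\widetilde\roi)$.

We claim that $c_j(p_{j-1}(P))$ takes only finitely many values for each $j\le k$. This is clear for $j=1$. Suppose it holds for all indices up to some $j<k$. The equations $\psi_i(y)=x_i$ then leave finitely many values for $u_1(P),\dots,u_j(P)$. Since $U_j(\widetilde F)\to\widetilde F^j$ has finite fibres, there are finitely many values of $p_j(P)$, and the claim follows for $j+1$.

So $\psi_k(y)$ lies in one of finitely many cosets of $t(\delta_k)\widetilde\roi$. Each of these meets $F$ in at most one coset of $t(\delta_k)\roi$.
\end{proof}

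We call a set $W$ as in (i) a \emph{chart}.

\section{Rational changes of variables in repeated integrals}

Let $\psi$ and $Z$ be as in section 2. For a function $g$ on $K^n$ which vanishes on $Z$, put
\[\psi_*g^0(x)=\sum_{\substack{y\in\rho^{-1}(K^n\setminus Z)\\ \psi(y)=x}}g(\res y)\,\abs{J\psi(y)}^{-1}\qquad(x\in F^n).\]
The sum is finite, since $\psi$ is \'etale at these points $y$. If $\psi$ is birational, with inverse $\phi$, then it is a local isomorphism at these points by Zariski's main theorem. In that case $\psi_*g^0=\phi^*g^0$, where $\phi^*f(x)$ means $f(\phi(x))\abs{J\phi(x)}$ if $\phi$ is defined at $x$, and $0$ otherwise.

This section is devoted to the following theorem.

\begin{theorem}\label{thm_main}
Let $F$ be henselian, and let $\psi\in F(y)^n$ have non-zero Jacobian. If $\chr K>0$, assume that $\psi$ is residually separable.
\begin{enumerate}
\item If $g$ is a bounded Borel function on $K^n$ with compact support disjoint from the caustic, then $\psi_*g^0$ is Fubini and
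\[\int^{F^n}\psi_*g^0(x)\,dx=\int_{K^n}g(u)\,du.\]
\item If $g$ is any Haar integrable function on $K^n$, then there is a Borel null set $N\supseteq Z$ such that the same conclusion holds for $g\one_{K^n\setminus N}$. Any larger Borel null set has the same property.
\end{enumerate}
\end{theorem}

We keep these hypotheses until the theorem is proved. The proof computes every partial integral. For $I\subseteq\{1,\dots,n\}$ and $x\in F^I$, define the \emph{leaf}
\[\Lambda_I(x)=\{\res y:\ y\in\rho^{-1}(K^n\setminus Z),\ \psi_i(y)=x_i\text{ for }i\in I\}.\]
To describe it we may suppose that $I=\{1,\dots,k\}$. Given a chart $W$, define $\xi_1,\dots,\xi_k\in F$ recursively by
\begin{equation}\label{eq_xi}
x_i=c_i(\xi_1,\dots,\xi_{i-1})+t(\delta_i)\xi_i.
\end{equation}
On $\rho^{-1}(W)$, the system $\psi_i(y)=x_i$ $(i\le k)$ is equivalent to the system $u_i(y)=\xi_i$ $(i\le k)$. As $u$ maps onto $\rho^{-1}(W_1)$, it follows that
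\begin{equation}\label{eq_leaf}
\Lambda_I(x)\cap W=\{a\in W:\res u_i(a)=\res\xi_i\text{ for }i\le k\}
\end{equation}
if all the $\xi_i$ lie in $\roi$, and that the intersection is empty otherwise.

Each leaf is therefore a closed analytic submanifold of $K^n\setminus Z$ of codimension $\abs I$. It carries the Gelfand--Leray measure $\mu_I=\abs{dy/\res\omega_I}$. This is the measure defined locally by any form $\eta$ with $\res\omega_I\wedge\eta=dy$, where $dy=dy_1\wedge\dots\wedge dy_n$. For $I=\emptyset$ it is Haar measure on $K^n\setminus Z$.

\begin{definition}
A Borel function $g:K^n\to\Comp$ is \emph{admissible} for $\psi$ if it vanishes on $Z$ and is $\mu_I$-integrable on $\Lambda_I(x)$ for all $I$ and $x$.
\end{definition}

\begin{proposition}\label{prop_partial}
Let $g$ be admissible. Then the variables of $\psi_*g^0$ outside $I$ can be integrated out in any order, and the result is
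\[X^{-\g_I}\int_{\Lambda_I(x)}g\,d\mu_I\qquad(x\in F^I).\]
In particular $\psi_*g^0$ is Fubini, with repeated integral $\int g$.
\end{proposition}
\begin{proof}
For $I=\{1,\dots,k\}$ put $S_kg(x)=\int_{\Lambda_I(x)}g\,d\mu_I$. Write $\res\omega_n=j\,dy$, so that $\abs{J\psi(y)}=X^{\g_n}\abs{j(\res y)}$. By proposition \ref{prop_chart}(i), $\psi$ is injective on $\rho^{-1}(a)$ for each $a\notin Z$. For $k=n$ the measure $\mu_I$ gives mass $\abs{j(a)}^{-1}$ to each point $a$ of the leaf. Hence $\psi_*g^0=X^{-\g_n}S_ng$.

Since the $\psi_i$ may be permuted, it remains to prove that for each $k$ and each $x'\in F^{k-1}$ the function $x_k\mapsto S_kg(x',x_k)$ is integrable, with
\begin{equation}\label{eq_step}
\int^FS_kg(x',x_k)\,dx_k=X^{\delta_k}S_{k-1}g(x').
\end{equation}

Suppose first that $g$ vanishes outside a chart $W$. Let $\tilde g$ be $(g/\abs j)\circ\res u^{-1}$ on $W_1$ and zero elsewhere, and define $\xi'=(\xi_1,\dots,\xi_{k-1})$ by \eqref{eq_xi}. If $\xi'\notin\roi^{k-1}$, then the integrand and the right side of \eqref{eq_step} both vanish. Otherwise \eqref{eq_xi} and \eqref{eq_leaf} show that the integrand is the lift at $c_k(\xi'),\delta_k$ of
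\[h(s)=\int_{K^{n-k}}\tilde g(\res{\xi'},s,v)\,dv.\]
This is defined for every $s\in K$, by admissibility. Fubini's theorem over $K$ gives
\[\int\abs h\le S_{k-1}\abs g(x'),\qquad\int h=S_{k-1}g(x'),\]
and \eqref{eq_step} follows.

In general, partition $K^n\setminus Z$ into countably many Borel sets, each contained in a chart, and write $g=\sum_lg_l$ accordingly. The series $S_kg(x',\cdot)=\sum_lS_kg_l(x',\cdot)$ converges absolutely at every point. Each non-zero term is a lift supported on one of the finitely many cosets of proposition \ref{prop_chart}(ii). Fix a representative $b$ of each of these cosets, and write the terms belonging to it as $h_l^{b,\delta_k}$; changing the representative only translates $h_l$. We have
\[\sum_l\int\abs{h_l}\le\sum_lS_{k-1}\abs{g_l}(x')=S_{k-1}\abs g(x')<\infty.\]
So on each coset the corresponding series $\sum h_l$ converges both everywhere and in $L^1(K)$. Thus $S_kg(x',\cdot)$ is a finite sum of lifts of integrable functions, and its integral is $X^{\delta_k}\sum_l\int h_l=X^{\delta_k}S_{k-1}g(x')$.
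\end{proof}

\begin{lemma}\label{lem_null}
For every Haar integrable $g$ there is a Borel null set $N\supseteq Z$ such that $g\one_{K^n\setminus N}$ is admissible.
\end{lemma}
\begin{proof}
After discarding a null set we may assume that $g$ is Borel and vanishes on $Z$. It suffices to treat one non-empty set $I$ at a time. Let $k=\abs I$, and choose $r_1,\dots,r_k$ as in the definition of residual separability. By the chain rule,
\[dr_1\wedge\dots\wedge dr_k=\lambda\,\omega_I\quad\text{with }\lambda\in F(\psi_i:i\in I),\]
and necessarily $w(\lambda)=0$. Write each of $r_1,\dots,r_k,\lambda$ as a quotient of two elements of $F[\psi_i:i\in I]$, the denominator having valuation zero. All these numerators and denominators lie in $\roi[y][1/\Delta]$. Let $Z'$ be the union of $Z$, the zeros of the reduced denominators, and the zeros of $\res\lambda$. It is a null set.

On $K^n\setminus Z'$ the map $\res r=(\res r_1,\dots,\res r_k)$ is a submersion. Both $\res r$ and $\res\lambda$ are constant on $\Lambda_I(x)\setminus Z'$, because $r_i(y)$ and $\lambda(y)$ are determined by $x$. By comparison of dimensions, $\Lambda_I(x)\setminus Z'$ is open in a fibre of $\res r$, and on it $\mu_I$ is a constant multiple of $\abs{dy/d\res r}$. For Borel functions $f\ge0$ on $K^n\setminus Z'$ we have
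\[\int f(y)\,dy=\int_{K^k}\Bigl(\int_{\res r^{-1}(s)}f\,\abs{dy/d\res r}\Bigr)ds.\]
For $f=\abs g$, the inner integral is therefore finite outside a Borel null set $E\subset K^k$. The same formula shows that $\res r^{-1}(E)$ is null. Discarding $Z'\cup\res r^{-1}(E)$ makes $g$ integrable on every $\Lambda_I(x)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_main}]
A compact subset of $K^n\setminus Z$ meets each leaf in a compact set, so the functions in (i) are admissible. Admissibility is preserved on multiplying by the characteristic function of a Borel set. Both parts now follow from proposition \ref{prop_partial} and lemma \ref{lem_null}.
\end{proof}

The theorem yields spaces of Fubini functions which are stable under large non-linear groups, such as the group of all birational transformations defined over a countable subfield of $F$.

\begin{corollary}
Let $F$ be henselian with $\chr K=0$, and let $G$ be a countable group of birational transformations of $F^n$. There is a $\CG$-space of Fubini functions which is stable under $\phi^*$ for all $\phi\in G$, on which $\int^{F^n}\phi^*f=\int^{F^n}f$, and which contains $g^0$ for some representative $g$ of each class in $L^1(K^n)$.
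\end{corollary}
\begin{proof}
Take the span of the functions $\phi^*g^0$, where $\phi\in G$ and $g$ is admissible for every element of $G$. By lemma \ref{lem_null} and countability, such $g$ represent every class. By proposition \ref{prop_partial}, it remains to check that $\chi^*\phi^*g^0=(\phi\chi)^*g^0$ for $\chi\in G$.

This holds at $x$ by the chain rule if $\chi$ is defined at $x$ and $\phi$ is defined at $\chi(x)$. That is certainly so if the left side is non-zero at $x$. If the right side is non-zero at $x$, put $y=(\phi\chi)(x)$. Then $g(\res y)\ne0$, so $\phi^{-1}$ is a local isomorphism at $y$. Hence $\chi=\phi^{-1}\circ(\phi\chi)$ is defined at $x$, and $\phi$ is defined at $\chi(x)$.
\end{proof}

\begin{remark}
Suppose that $\psi$ is affine. Then $Z=\emptyset$, and the ordinary Iwasawa decomposition gives a single chart $W=K^n$ with $u\in\mathrm{GL}_n(\roi)$, whatever the field $F$. The one-chart computation in proposition \ref{prop_partial}, carried out with iterated integrals over $K$, needs only that $\tilde g$ be Fubini on $K^n$ in the sense of \cite{M2}. This recovers the main theorem of \cite{M2}.
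\end{remark}

\begin{remark}
Neither hypothesis of theorem \ref{thm_main} can simply be omitted.

For separability there is Morrow's example \cite{M3}. Let $F$ be a two-dimensional local field with prime $t$ and $\chr K=p$. For any $g$, the function $x_1\mapsto g^0(x_1,x_2-t^{-1}x_1^p)$ is a multiple of the characteristic function of a coset of $\m$, so its integral is zero.

For henselianity, let $\chr K=0$, and let $F=K(s,t)$ with $\nu(t)>m\nu(s)>0$ for all $m\ge1$. Take $\psi=(y_1,y_1^2+ty_2)$ and a non-zero $g\ge0$ in $C_c(K^\times\times K)$. For infinitely many $a\in K$, the function $x_2\mapsto\int^F\psi_*g^0\,dx_1$ is non-zero at $a^2$. It vanishes at $a^2+s$, which is not a square in $K(s)$. But an element of $\calL(F)$ is constant on all but finitely many cosets of $\m$.
\end{remark}

\section{Invariant integral on affine varieties and groups}

In this section $F$ is arbitrary. Let $V$ be a smooth affine $F$-scheme of pure dimension $n$, with a nowhere vanishing $n$-form $\omega$.

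\begin{definition}
A \emph{model} of $V$ is a pair $(\calV,C)$, where $\calV$ is a smooth affine $\roi$-scheme with generic fibre $V$, and $C$ is a connected component of its special fibre, such that every point of $C(K)$ lifts to $\calV(\roi)$. The last condition is automatic if $F$ is henselian or $\calV\cong\Aff^n_\roi$.

The \emph{tube} of a subset of $C$ is the set of points of $\calV(\roi)\subseteq V(F)$ which reduce into it. For $g:C(K)\to\Comp$, let $g^0(x)=g(\res x)$ on the tube of $C$, and let $g^0=0$ elsewhere on $V(F)$.
\end{definition}

The component $C$ is irreducible. Lemma \ref{lem_content}, applied at its generic point, defines $w_C:F[V]\to\Gamma\cup\{\infty\}$. Applied at the other points of $C$, it shows that $f$ is regular along $C$ if and only if $w_C(f)\ge0$.

The ratio of $\omega$ to a local generator of $\Omega^n_{\calV/\roi}$ is invertible on the generic fibre. Applying the lemma to this ratio and its inverse, we find $\g_C\in\Gamma$ such that $\omega_C=t(-\g_C)\omega$ generates $\Omega^n_{\calV/\roi}$ along $C$. Its reduction defines a measure $\abs{\res\omega_C}$ on $C(K)$.

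Let $\calL(V,\omega)$ be the $\CG$-span of the functions $g^0$, for all models $(\calV,C)$ and all continuous $\abs{\res\omega_C}$-integrable functions $g$ on $C(K)$.

\begin{theorem}\label{thm_variety}
There is a unique $\CG$-linear functional on $\calL(V,\omega)$ such that, for all these functions,
\[\int^Vg^0\,\abs\omega=X^{\g_C}\int_{C(K)}g\,\abs{\res\omega_C}.\]
If $\phi:V\to V'$ is an isomorphism and $\phi^*\omega'=J\omega$, then $f\mapsto(f\circ\phi)\abs J$ is an isomorphism $\calL(V',\omega')\to\calL(V,\omega)$ which preserves integrals.
\end{theorem}

The proof depends on a comparison of two models.

\begin{lemma}\label{lem_models}
Let $(\calV,C)$ and $(\calV',C')$ be models of $V$ with $\g_C\le\g_{C'}$. Then one of the following holds.
\begin{enumerate}
\item The identity of $V$ extends to an isomorphism between neighbourhoods of $C$ and $C'$, which takes $C$ to $C'$.
\item The tube of some dense open subset of $C$ is disjoint from the tube of $C'$.
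\end{enumerate}
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_m$ generate the coordinate ring of $\calV'$ over $\roi$. If some $w_C(b_i)$ is negative, then $b_i$ takes values outside $\roi$ on the tube of a dense open subset of $C$, and (ii) holds.

Otherwise the $b_i$ are regular along $C$, so the identity extends to a morphism $e$ from a neighbourhood of $C$ to $\calV'$. If $e(C)$ misses $C'$, then (ii) holds. If not, then $e(C)\subseteq C'$ by connectedness. In that case $e^*\omega_{C'}=t(\g_C-\g_{C'})\omega_C$ is regular along $C$. This forces $\g_C=\g_{C'}$, and so $e$ is \'etale along $C$. It therefore takes the generic point of $C$ to that of $C'$, whence $w_C=w_{C'}$. The identity now extends in the other direction too. The two extensions are mutually inverse, by flatness over $\roi$, which gives (i).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_variety}]
We must show that the prescribed values respect every linear relation. After expanding the coefficients in a $\Comp$-basis of $\CG$, it is enough to consider a relation $\sum_ig_i^0=0$, where $g_i$ is a complex function belonging to a model $(\calV_i,C_i)$. Models related as in lemma \ref{lem_models}(i) give the same lifts and the same values. We may therefore merge them, and assume that no two of our models are so related.

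Choose $i$ with $\g_{C_i}$ minimal. By the lemma, all the other terms vanish on the tube of a dense open subset $C^\circ\subseteq C_i$. Hence $g_i=0$ on $C^\circ(K)$. As $C_i$ is smooth, $C^\circ(K)$ is dense in $C_i(K)$, and so $g_i=0$ by continuity. By induction all the $g_i$ vanish. This proves the first assertion.

An isomorphism carries models to models. The function $J$ is a unit on $V$, so along any $C$ it equals $t(\delta)J_0$ with $J_0$ invertible. Multiplying $\omega$ by $J$ multiplies $X^{\g_C}\abs{\res\omega_C}$ by $X^\delta\abs{\res J_0}$, and this factor is the value of $\abs J$ on the tube. The second assertion follows.
\end{proof}

\begin{corollary}
Consider the $\CG$-span of the functions $g^0\circ\phi$, where $g$ is continuous and integrable on $K^n$ and $\phi$ is a polynomial automorphism of $F^n$. It carries a unique linear functional $\int$ such that $\int g^0=\int_{K^n}g$ and $\int f\circ\phi=\abs{J\phi}^{-1}\int f$ for all $f$ and $\phi$.
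\end{corollary}
\begin{proof}
Take $V=\Aff^n_F$, with its standard volume form and the models $\Spec\roi[\phi_1,\dots,\phi_n]$.
\end{proof}

\begin{corollary}
Let $F$ be henselian, let $G$ be a smooth affine group scheme over $\roi$, and let $\omega$ be a left invariant volume form on $G$ over $\roi$. Then $\calL(G_F,\omega)$ is stable under left and right translation by any $\sigma\in G(F)$, and
\[\int^{G_F}f(\sigma x)\,\abs\omega=\int^{G_F}f\,\abs\omega,\qquad\int^{G_F}f(x\sigma)\,\abs\omega=\abs{\det\mathrm{Ad}\,\sigma}\int^{G_F}f\,\abs\omega.\]
If $g$ is continuous on $G(K)$ and integrable for the left Haar measure $\abs{\res\omega}$, then $g^0$ lies in this space and its integral is $\int_{G(K)}g\,\abs{\res\omega}$.
\end{corollary}
\begin{proof}
Left translation fixes $\omega$, and right translation by $\sigma$ multiplies it by $(\det\mathrm{Ad}\,\sigma)^{-1}$. For the last assertion, sum over the components $C$ of the special fibre, each of which has $\g_C=0$.
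\end{proof}

\section{Failure of Fubini's theorem on the caustic}

In this section $\chr K=0$, and $\Gamma$ has a least positive element, denoted $1$. We abbreviate $t(1)$ to $t$ and $X^1$ to $X$, so that $\m=t\roi$. We do not assume that $F$ is henselian.

\begin{theorem}\label{thm_counter}
There exist $h\in F[x,y]$, a compactly supported Schwartz--Bruhat function $g$ on $K^3$, and a real number $\kappa>0$ with the following property. For $f(x,y,z)=g^0(x,y,z-h(x,y))$, the two repeated integrals below exist, and
\[\int^F\!\!\int^F\!\!\int^Ff\,dz\,dy\,dx=\int g,\qquad\int^F\!\!\int^F\!\!\int^Ff\,dx\,dy\,dz=\int g+\kappa X.\]
\end{theorem}

Every integrand in these two computations already lies in $\calL(F)$. So no extension of $\int^F$ to a larger class of functions can make $f$ Fubini.

The idea is that integrating $f$ with respect to $x$ produces, as a term of higher order in $X$, the lift of a truncated homogeneous kernel of mean zero. Such kernels give the classical counterexamples to Fubini's theorem over $\Real$.

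\subsection{A kernel on the residue field}

For non-constant $P\in K[u]$ and $s\in K$, put $D[P](s)=\sum\abs{P'(u)}^{-1}$, where $u$ runs over the \emph{simple} roots of $P-s$ in $K$. This function is finite everywhere, and it is a density for the image of Haar measure under $P$.

\begin{lemma}\label{lem_kernel}
There is a finite sum $H=\sum_im_iD[\beta_iu^2+\alpha_i]$, with $m_i\in\Real$, $\alpha_i\in K$ and $\beta_i\in K^\times$, such that
\begin{enumerate}
\item $H(0)=0$;
\item $H(s)$ and $H(s)\log\abs s$ are integrable;
\item $\int H(s)\log\abs s\,ds>0$;
\item the integral of $H$ over each coset of $K^{\times2}$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct $H_0=\sum_jm_jD[u^2+\alpha_j]$ satisfying (i)--(iii) and $\int H_0=0$. If $K\ne\Comp$, put
\[H_0=D[u^2-d]-D[u^2],\]
where $d=-1$ if $K=\Real$, and $d$ is a prime element otherwise. Both terms vanish at $0$. If $K=\Comp$, put
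\[H_0=2\bigl(D[u^2+2]+D[u^2-2]-2D[u^2]\bigr)-\bigl(D[u^2+1]+D[u^2-1]-2D[u^2]\bigr).\]
Here $\abs\cdot$ is the square of the usual modulus, and $D[u^2+\alpha](s)=\frac12\abs{s-\alpha}^{-1/2}$ for $s\ne\alpha$. So $H_0(0)=2(\frac14+\frac14)-(\frac12+\frac12)=0$.

In every case $D[u^2+\alpha](s)=O(\abs{s-\alpha}^{-1/2})$. For large $s$, the function $H_0$ vanishes if $K$ is non-archimedean, and is $O(\abs s^{-3/2})$ by Taylor's theorem if $K$ is archimedean. This gives (ii).

For $\ell(s)=1$ and for $\ell(s)=\log\abs s$, we claim that
\[\int H_0(s)\ell(s)\,ds=\int\sum_jm_j\,\ell(u^2+\alpha_j)\,du.\]
Let $\theta$ be the characteristic function of the unit ball if $K$ is non-archimedean, and a smooth compactly supported function equal to $1$ near $0$ otherwise. The identity holds with $\ell(s)\theta(s/b)$ in place of $\ell(s)$, for any $b\in K^\times$. For large $u$, uniformly in $\abs b\ge1$, the integrand on the right is then zero in the non-archimedean case. In the archimedean case it is $O(\abs u^{-2}\log\abs u)$, again by Taylor's theorem. Letting $\abs b\to\infty$ proves the claim, by dominated convergence.

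Taking $\ell=1$ gives $\int H_0=0$. Now take $\ell=\log\abs\cdot$. If $K\ne\Comp$ we obtain $\int\log\abs{1-du^{-2}}\,du$, in which the integrand is non-negative, and positive near $0$. If $K=\Comp$ we obtain
\[2\int\log\abs{1-4u^{-4}}\,du-\int\log\abs{1-u^{-4}}\,du=3\int\log\abs{1-u^{-4}}\,du.\]
This is positive, since by Jensen's formula the mean of the last integrand over a circle about $0$ is $\max(0,\log\abs{u^{-4}})$. So (iii) holds.

Finally let $\beta$ run over representatives of the finite group $K^\times/K^{\times2}$, and put
\[H(s)=\sum_\beta\abs\beta^{-1}H_0(s/\beta)=\sum_{\beta,j}m_jD[\beta u^2+\beta\alpha_j](s).\]
The integral of $H$ over any coset of $K^{\times2}$ is $\int H_0=0$. Properties (i) and (ii) are inherited from $H_0$, and the integral in (iii) is multiplied by $[K^\times:K^{\times2}]$.
\end{proof}

Let $c_K>0$ be the constant for which $\int_{1<\abs v\le\abs\lambda}\abs v^{-1}dv=c_K\log\abs\lambda$ whenever $\lambda\in K$ and $\abs\lambda\ge1$.

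\begin{lemma}\label{lem_Phi}
Let $H$ be as in lemma \ref{lem_kernel}, and let $g_2$ be a Schwartz--Bruhat function on $K$ with $g_2(0)=1$. Put
\[\Phi(v,r)=g_2(v)\abs v^{-3}H(r/v^2)\quad(v\neq0),\qquad\Phi(0,r)=0.\]
Then $v\mapsto\Phi(v,r)$ is integrable for every $r\in K$, its integral is an integrable function of $r$, and
\[\kappa:=\int\!\!\int\Phi(v,r)\,dv\,dr=\frac{c_K}2\int H(s)\log\abs s\,ds>0.\]
\end{lemma}
\begin{proof}
We have $\Phi(v,0)=0$ for all $v$, by (i). For $r\ne0$, the substitution $s=r/v^2$ gives
\[\int\abs v^{-3}H(r/v^2)\,dv=\frac2{\abs{2r}}\int_{rK^{\times2}}H(s)\,ds=0,\]
with absolute convergence. So for every $r$ the function $\Phi(\cdot,r)$ is integrable, and
\[\int\Phi(v,r)\,dv=\int\bigl(g_2(v)-\one_{\abs r\le1}\bigr)\abs v^{-3}H(r/v^2)\,dv.\]
Integrating the right side over $r$ and substituting $r=sv^2$, we obtain $\int H(s)E(s)\,ds$, where
\[E(s)=\int\bigl(g_2(v)-\one_{\abs{sv^2}\le1}\bigr)\frac{dv}{\abs v}.\]
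The integrand of $E(s)$ has $L^1$-norm $O(1+\abs{\log\abs s})$. By (ii), the modified double integral therefore converges absolutely, which justifies this step and proves integrability in $r$.

Finally $E(s\lambda^2)=E(s)+c_K\log\abs\lambda$ for $\lambda\in K^\times$. So $E(s)-\frac12c_K\log\abs s$ is constant on the cosets of $K^{\times2}$, and (iv) gives the stated value.
\end{proof}

\subsection{The counterexample}

We need the following one-variable computation, which is essentially contained in \cite{M3}.

\begin{lemma}\label{lem_depth}
Let $P\in\roi[x]$, $b\in F$, $a\in K$, and let $e\ge1$ be an integer. Let $g_3$ be an integrable function on $K$ with integral $1$. Define $\varphi(x)=g_3^0(t^{-e}(b-P(x)))$ on $\rho^{-1}(a)$, and $\varphi=0$ elsewhere. Then $\varphi=0$ unless $b\in\roi$ and $\res b=\res P(a)$. In that case:
\begin{enumerate}
\item if $\res P'(a)\ne0$, then $\varphi$ is integrable, with integral $X^e\abs{\res P'(a)}^{-1}$;
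\item if $\res P'(a)=0$ and $e=1$, then $\varphi$ is integrable, with integral $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is clear. In case (i), finitely many steps of Newton's method give $x_0\in\rho^{-1}(a)$ with $P(x_0)-b\in t^{e+1}\roi$. For $x\in\rho^{-1}(a)$, the difference $P(x)-P(x_0)$ is the product of $x-x_0$ and a unit with residue $\res P'(a)$. So $\varphi$ is the lift of $u\mapsto g_3(-\res P'(a)u)$ at $x_0,e$. In case (ii), $P$ is constant modulo $t^2$ on $\rho^{-1}(a)$, so $\varphi$ is constant on this coset of $\m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_counter}]
Take $m_i,\alpha_i,\beta_i$ from lemma \ref{lem_kernel}. Choose $a_i\in\roi$ with distinct residues, and put $q=\prod_i(x-a_i)$. By interpolation, choose $A,B_0\in\roi[x]$ with
\[\res A(\res a_i)=\alpha_i,\qquad\res B_0(\res a_i)\,\res q'(\res a_i)^2=\beta_i.\]
Set $B=B_0q^2$ and
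\[h(x,y)=t^{-1}A(x)y^2+t^{-3}B(x)y^4.\]
Let $g=g_1\otimes g_2\otimes g_3$, where the factors are compactly supported Schwartz--Bruhat functions on $K$ with
\[g_1(\res a_i)=m_i,\qquad g_2(0)=1,\qquad\int g_3=1.\]
We also require that the support of $g_1$ contain no zero of $\res B\,\res B'$ other than the $\res a_i$.

By translation invariance, $\int^Ff\,dz=g_1^0(x)g_2^0(y)$. This gives the first repeated integral.

For the second, fix $y$ and $z$. We have $f=0$ unless $x,y\in\roi$. If $y\in\m$, then $h(x,y)\in\m$ for all $x\in\roi$, so $f=g_1^0(x)g_3^0(z)$. Suppose now that $y$ is a unit, with residue $v$. We divide the range of $x$ into two parts.

{\bf Case: $\res x$ is none of the $\res a_i$.} Write $z-h=t^{-3}(t^3z-P(x))$, where $P=By^4+t^2Ay^2$. Only finitely many residue classes of $x$ contribute, and by the choice of $g_1$, lemma \ref{lem_depth}(i) applies to each. The total contribution is $X^3\Psi^0(y,t^3z)$, where
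\[\Psi(v,r)=g_2(v)\sum_{a:\ v^4\res B(a)=r}\frac{g_1(a)}{\abs{v^4\res B'(a)}}\quad\text{if }vr\neq0,\]
and $\Psi(v,r)=0$ if $vr=0$.

{\bf Case: $\res x=\res a_i$.} Put $x=a_i+tx'$ with $x'\in\roi$. Then $z-h=t^{-1}(tz-P_i(x'))$, where $P_i\in\roi[x']$ has reduction $v^2(\alpha_i+\beta_i(vx')^2)$. Moreover,
\[D[\res P_i](r)=\abs v^{-3}D[\beta_iu^2+\alpha_i](r/v^2).\]
Apply both parts of lemma \ref{lem_depth} with $e=1$. The substitution gives a further factor $X$. On summing over $i$, we obtain the contribution $X^2\Phi^0(y,tz)$.

Thus $x\mapsto f(x,y,z)$ is integrable for all $y,z\in F$, and
\begin{equation}\label{eq_three}
\int^Ff\,dx=\Bigl(\int g_1\Bigr)\one_\m(y)\,g_3^0(z)+X^3\Psi^0(y,t^3z)+X^2\Phi^0(y,tz).
\end{equation}
The first term is integrable in $y$, with integral zero.

Consider the second term, and fix $r\ne0$. On the supports of $g_2$ and $g_1$, both factors of the product $v^4\res B(a)=r$ are bounded. Hence both are bounded away from zero, and then so is $\res B'(a)$. So $\Psi(\cdot,r)$ is bounded with compact support. Substituting $r=v^4\res B(a)$ shows that $\Psi$ is integrable on $K^2$, with integral $\int g_1\int g_2=\int g$. The $dy\,dz$ integral of the second term therefore exists, and it equals $X^3X^{-3}\int g$.

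By lemma \ref{lem_Phi}, the $dy\,dz$ integral of the third term of \eqref{eq_three} exists and equals $X^2X^{-1}\kappa$. This completes the proof.
\end{proof}

\begin{example}
Let $K=\Real$, with Lebesgue measure. The function $H_0=D[u^2+1]-D[u^2]$ vanishes on the negative reals, so it already has all four properties of lemma \ref{lem_kernel}. We may take $A=x$ and $B=x^2(x-1)^2$, with $g_1(1)=1$, $g_1(0)=-1$, and $g_1=0$ near $\frac12$. Since $c_\Real=2$,
\[\kappa=\int_\Real\log(1+u^{-2})\,du=2\pi.\]
This is the example of the introduction.
\end{example}

\subsection{Maximality of the affine group}

We finish by showing that the same failure occurs as soon as a single non-affine automorphism is adjoined to the affine group. The degeneration in the proof is due to Edo \cite{E}, and the generation argument goes back to Derksen and Bodnarchuk (see \cite{EL}).

\begin{corollary}
Let $n\ge3$, and let $G$ be a group of polynomial automorphisms of $F^n$ which strictly contains the affine group. Then there are $\phi\in G$ and a Schwartz--Bruhat function $g$ on $K^n$ such that two repeated integrals of $g^0\circ\phi$ exist and are unequal.
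\end{corollary}
\begin{proof}
Consider the automorphisms of affine $n$-space over $F[\varepsilon]$ whose specialisations at all $\varepsilon\in F^\times$ lie in $G$. Their specialisations at $\varepsilon=0$ form a group $G'\supseteq G$. Let $M$ be the set of $p\in F[x_2,\dots,x_n]$ such that $(x_1+p,x_2,\dots,x_n)\in G'$. We claim that $M$ contains every polynomial.

Take a non-affine $\theta\in G$. Some component of $\theta^{-1}$, say the first, is an irreducible polynomial of degree at least $2$. So $\theta(\{x_1=0\})$ lies in no hyperplane. After composing on the left with an affine map, we may assume that $\theta$ fixes $0$ and has the identity as its linear part. Then $\theta_1(0,x_2,\dots,x_n)$ is non-zero, and its lowest homogeneous part $p$ has degree $d\ge2$.

Put $\lambda=\mathrm{diag}(\varepsilon^d,\varepsilon,\dots,\varepsilon)$. The map $\lambda^{-1}\theta\lambda$ has coefficients in $F[\varepsilon]$. Its inverse does too, since it coincides with the formal inverse at $0$. At $\varepsilon=0$ we obtain $(x_1+p,x_2,\dots,x_n)$, so $p\in M$.

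The set $M$ is an $F$-subspace, stable under invertible affine substitutions. It is therefore graded and stable under partial derivatives. In characteristic zero the forms of each degree are an irreducible representation of $\mathrm{GL}_{n-1}(F)$. So if $M$ contains a polynomial of degree $k$, it contains all polynomials of degree at most $k$. In particular $x_3^2\in M$, and by permuting coordinates $G'$ contains the map $x_2\mapsto x_2+x_3^2$. Conjugation by this map shows that $x_2^k\in M$ implies $(x_2+x_3^2)^k\in M$. The degrees in $M$ are thus unbounded, which proves the claim.

Let $\phi_0$ be the automorphism of theorem \ref{thm_counter}, acting trivially on the remaining variables. Extend $g$ to $K^n$ by multiplying by Schwartz--Bruhat functions of integral $1$ in those variables. By the claim, $\phi_0\in G'$; let $\phi_\varepsilon$ be a corresponding family. The map $\phi_\varepsilon\phi_0^{-1}$ and its inverse are polynomial in $\varepsilon$, and both are the identity at $\varepsilon=0$. So for $\varepsilon\in F^\times$ of large valuation, both have coefficients in $\roi$ and reduce to the identity. For such $\varepsilon$ we have $\phi_\varepsilon\in G$ and $g^0\circ\phi_\varepsilon=g^0\circ\phi_0$, and theorem \ref{thm_counter} applies.
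\end{proof}

\end{document}
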